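\documentclass[a4paper]{article}
\usepackage{amsthm,amssymb,amsmath,enumerate}
\usepackage{algorithm}
\usepackage{algorithmic}
\usepackage{fullpage}
\usepackage{hyperref}

\newtheorem{definition}{Definition}
\newtheorem{claim}{Claim}
\newtheorem{theorem}[definition]{Theorem}
\newtheorem{lemma}[definition]{Lemma}
\newtheorem{problem}[definition]{Problem}

\title{A characterization of the matrix partition problems\\ with finitely many minimal obstructions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We characterize the symmetric matrices $M$ over $\{0,1,*\}$ for which there are only finitely many minimal obstructions to $M$-partition.
This answers a question of Feder, Hell and Xie.
The characterization is a finite condition on $M$, so the property is decidable.
The proof prunes the colors available at a vertex by a rule resembling the elimination of similar vertices, which Goedgebeur and Schaudt used to generate critical graphs.

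We also give an algorithm that outputs all minimal obstructions and halts whenever their number is finite.
Both results extend to digraphs.
\end{abstract}

\section{Introduction}

Let $M$ be a symmetric $m\times m$ matrix with entries in $\{0,1,*\}$, and write $[m]=\{1,\ldots,m\}$.
An \emph{$M$-partition} of a graph $G$ is a mapping $f:V(G)\to[m]$ such that two distinct vertices $u$ and $v$ are adjacent if $M(f(u),f(v))=1$, and non-adjacent if $M(f(u),f(v))=0$.
An asterisk imposes no condition.
This notion is due to Feder et al.~\cite{FHKM03}.
It includes $k$-colorings, homomorphisms to a fixed graph, and split partitions.

A \emph{minimal obstruction} for $M$ is a finite graph that has no $M$-partition, although all of its proper induced subgraphs have one.
For the matrix that describes $k$-coloring, these are the $(k+1)$-vertex-critical graphs.
We count minimal obstructions up to isomorphism.

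If there are finitely many minimal obstructions, then the existence of an $M$-partition can be decided in polynomial time, and a negative answer is certified by an induced subgraph of constant size.
This motivates the following question, which is also one of the main topics of Hell's survey~\cite{Hell14}.

\begin{problem}[Feder, Hell and Xie~\cite{FHX07}]\label{prob:main}
Which matrices $M$ have only finitely many minimal obstructions?
\end{problem}

Several cases are known.
Matrices without asterisks have finitely many minimal obstructions, by Feder and Hell~\cite{FH08} and by Ball et al.~\cite{BNP10}.
A matrix is \emph{friendly} if it has no asterisk $M(a,b)$ with $M(a,a)=M(b,b)$.
Feder, Hell and Xie~\cite{FHX07} proved that an unfriendly matrix with no asterisk on its diagonal has infinitely many minimal obstructions.
They also showed that friendly matrices of order at most five have finitely many, and that this fails for order six.
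Feder et al.~\cite{FHS14} proved that, for every matrix, only finitely many minimal obstructions are split graphs.
Montgomery~\cite{Mon14} showed that almost all friendly matrices have infinitely many minimal obstructions.
He also noted that neither side of Problem~\ref{prob:main} is closed under taking principal submatrices.

The analogous question for constraint satisfaction problems has been settled.

\begin{theorem}[Larose, Loten and Tardif~\cite{LLT07}]\label{thm:LLT}
A finite relational core has finite duality if and only if its square can be reduced to its diagonal by successively deleting dominated elements.
\end{theorem}

Theorem~\ref{thm:LLT} does not answer Problem~\ref{prob:main}.
An $M$-partition problem is a constraint satisfaction problem with one constraint for edges and one for non-edges, but in its instances \emph{every} pair of vertices is constrained.
Barsukov and Kant\'e~\cite{BK21} showed that finite duality of the unrestricted problem is sufficient, but not necessary, for the number of minimal obstructions to be finite.
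To our knowledge, it was not known whether this finiteness is decidable.

In this paper we solve Problem~\ref{prob:main}.
We associate with $M$ its \emph{admissible relations}, which describe how two partitions of one graph can differ.
A \emph{bridge} for such a relation is a rule for passing from one partition to the other in small steps.
Both notions are defined in Section~\ref{sect:prep}.
Our results are as follows.
\begin{itemize}
\item The matrix $M$ has finitely many minimal obstructions if and only if every admissible relation has a bridge of length at most $m^{m^2}$ (Theorem~\ref{thm:main}).
\item There is an algorithm that decides, given $M$, whether the number of minimal obstructions is finite, and lists all of them if it is (Theorem~\ref{thm:list}).
\item The same holds for partitions of digraphs (Section~\ref{sect:digraphs}).
\end{itemize}

Our pruning procedure has a parallel in the generation algorithm of Goedgebeur and Schaudt~\cite{GS18}, which builds on work of Ho\`ang et al.~\cite{HMRSV15} and Chudnovsky et al.~\cite{CGSZ20}.
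That algorithm rests on the fact that no vertex of a critical graph is dominated by another one, even after the constraints obeyed by all colorings have been made explicit.
Such similar vertices are eliminated repeatedly, and finiteness follows if the process terminates.
We eliminate dominated colors from those available at a vertex, and we prove termination for all matrices that satisfy our criterion at once.

Some of our ingredients come from elsewhere.
Domination between values is the neighborhood substitution of Freuder~\cite{Fre91}.
Tolerant powers, paths of homomorphisms between two projections, and the relation of such paths to domination are taken from~\cite{LLT07}.
The random construction in Lemma~\ref{lem:blowup} is that of Hell and Ne\v{s}et\v{r}il~\cite{HN07}; see also~\cite{BK21}.
The new ingredients are the criterion itself and a way of fixing colors that reduces all remaining partitions to one admissible relation.

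Section~\ref{sect:procedure} describes the pruning procedure and proves that it terminates.
In Section~\ref{sect:results} we derive the results listed above and test the criterion on some known cases.

\section{A pruning procedure for matrix partitions}\label{sect:procedure}

If $M$ has an asterisk on its diagonal, then every graph has an $M$-partition.
We therefore assume throughout that all diagonal entries are $0$ or $1$.
We call the elements of $[m]$ \emph{colors} and refer to $M$-partitions as \emph{colorings}.
Graphs in this section may be infinite.

\subsection{Preparation}\label{sect:prep}

For distinct vertices $u,v$ of a graph $G$, let $G(u,v)$ be $1$ if they are adjacent and $0$ otherwise.
The subgraph induced by a set $X$ is denoted by $G|X$.
For $e\in\{0,1\}$ and colors $a,b$ we write $a\sim_e b$ if $M(a,b)\in\{e,*\}$.
Thus $f$ is a coloring if and only if $f(u)\sim_{G(u,v)}f(v)$ for all distinct $u,v$.

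For words $x,y\in[m]^k$ we write $x\sim_e y$ if $x_i\sim_e y_i$ for all $i$.
The words are \emph{compatible} if $x\sim_0y$ or $x\sim_1y$.
A mapping $h$ from a set of words of equal length to a set of colors is a \emph{homomorphism} if $x\sim_e y$ implies $h(x)\sim_e h(y)$.
The case $x=y$ is included.

\begin{definition}
A non-empty relation $R\subseteq[m]^2$ is \emph{admissible} if
\begin{enumerate}[(i)]
\item $(a,b)\in R$ implies $(a,a)\in R$ and $(b,b)\in R$, and
\item any two members of $R$, equal or not, are compatible.
\end{enumerate}
For $N\ge1$, let $R^{[N]}$ be the set of words $w\in[m]^N$ with $(w_i,w_j)\in R$ for all $i\le j$.
\end{definition}

If $(a,b)\in R$, then $R^{[N]}$ contains the word $a^sb^{N-s}$, which consists of $s$ letters $a$ followed by $N-s$ letters $b$.

\begin{definition}
Let $R$ be admissible.
A \emph{bridge} of length $N$ for $R$ is a homomorphism $p:R^{[N]}\to[m]$ such that the mappings
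\[
p_s:R\to[m],\qquad p_s(a,b)=p(a^sb^{N-s})\qquad(0\le s\le N)
\]
satisfy
\begin{equation}\label{eq:bridge}
x\sim_e y\ \Longrightarrow\ p_s(x)\sim_e p_{s+1}(y)\ \text{ and }\ p_{s+1}(x)\sim_e p_s(y)
\end{equation}
for all $x,y\in R$, $e\in\{0,1\}$ and $0\le s<N$.
\end{definition}

Each $p_s$ is a homomorphism.
Moreover, $p_0$ depends only on its second argument and $p_N$ only on its first.

\begin{lemma}\label{lem:words}
If $R$ is admissible, then any two words of $R^{[N]}$, equal or not, are compatible.
\end{lemma}
\begin{proof}
If $w$ and $w'$ are not compatible, then there are $i<j$ with $\{M(w_i,w_i'),M(w_j,w_j')\}=\{0,1\}$.
So the members $(w_i,w_j)$ and $(w_i',w_j')$ of $R$ are not compatible.
\end{proof}

The existence of a bridge can be checked by a finite search.

\begin{lemma}\label{lem:short}
If an admissible relation has a bridge, then it has one of length at most $m^{m^2}$.
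\end{lemma}
\begin{proof}
Let $p$ be a shortest bridge for $R$, of length $N$.
Suppose that $p_s=p_t$ with $0\le s<t<N$, and put $d=t-s$.
For $w\in R^{[N-d]}$, let $p'(w)$ be the value of $p$ on the word obtained from $w$ by replacing the letter $w_{s+1}$ with $d+1$ copies of it.
Then $p'$ is a homomorphism, $p_i'=p_i$ for $i\le s$, and $p'_i=p_{i+d}$ for $i>s$.
Since $p'_s=p_t$ and $p'_{s+1}=p_{t+1}$, it is a shorter bridge, a contradiction.
Hence $p_0,\ldots,p_{N-1}$ are distinct mappings from $R$ to $[m]$.
\end{proof}

The next lemma turns a system of constraints into a graph.
It will supply all the obstructions that we construct.

\begin{lemma}\label{lem:blowup}
Let $T$ be a set of size $t\ge1$, and let $E_0,E_1$ be symmetric relations with $E_0\cup E_1=T^2$.
There is a graph $H$ whose vertex set is partitioned into sets $V_w$, $w\in T$, each of size $2m(4m+t)$, with the following properties.
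\begin{enumerate}[(a)]
\item If $u\in V_w$ and $u'\in V_{w'}$ are distinct, then $(w,w')\in E_{H(u,u')}$.
\item For every coloring $f$ of $H$ there is a mapping $p:T\to[m]$ with $p(w)\in f(V_w)$ for all $w$, such that $p(w)\sim_e p(w')$ whenever $(w,w')\in E_e$.
\end{enumerate}
\end{lemma}
\begin{proof}
Put $q=4m+t$.
Consider distinct $u\in V_w$ and $u'\in V_{w'}$.
If $(w,w')$ lies in just one relation $E_e$, set $H(u,u')=e$.
Otherwise choose $H(u,u')$ uniformly and independently at random.
Then (a) holds.

The probability that there are $(w,w')\in E_0\cap E_1$ and disjoint $q$-sets $A\subseteq V_w$, $A'\subseteq V_{w'}$ with $H$ constant on $A\times A'$ is at most
$t^2\,2^{4mq}\,2^{1-q^2}=2t^2\,2^{-tq}<1$.
Fix an outcome without such sets.

Given $f$, let $p(w)$ be a most frequent color on $V_w$.
It occurs there at least $2q$ times.
For $(w,w')\in E_e$, choose disjoint $q$-sets in $V_w$ and $V_{w'}$ that are colored $p(w)$ and $p(w')$, respectively.
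Some pair $u,u'$ between them has $H(u,u')=e$, and so $p(w)\sim_e p(w')$.
\end{proof}

We now turn to the pruning rules.
A \emph{list assignment} $L$ gives each vertex $u$ of $G$ a set $L(u)$ of colors.
An \emph{$L$-coloring} is a coloring $f$ with $f(u)\in L(u)$ for all $u$.
For $u\ne u'$, we say that $(u,a)$ and $(u',a')$ \emph{agree} if $a\sim_{G(u,u')}a'$.
Let $a,c\in L(u)$ be distinct.
Then $a$ is \emph{dominated by $c$ at $u$} if every pair $(u',a')$ with $u'\neq u$ and $a'\in L(u')$ that agrees with $(u,a)$ also agrees with $(u,c)$.

There are three rules.
\begin{itemize}
\item To \emph{pin} a finite set $Z$ to an $L$-coloring $g$, replace $L(z)$ by $\{g(z)\}$ for each $z\in Z$.
\item A \emph{test of order $k$} deletes, for all $u$ and $a$ simultaneously, the color $a$ from $L(u)$ if there is a set $X\ni u$ with $|X|\le k$ such that no $L$-coloring of $G|X$ gives $u$ the color $a$.
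\item To \emph{fold $a$ onto $c$}, delete $a$ from $L(u)$ simultaneously for all $u$ at which $a$ is dominated by $c$.
\end{itemize}
Tests play the role of the $k$-hull in~\cite{GS18}, and folds that of the rule for similar vertices.

A test never deletes a color that is used by an $L$-coloring.
For a fold of $a$ onto $c$, let $\sigma_u:[m]\to[m]$ send $a$ to $c$ if $a$ is deleted at $u$, and fix all colors otherwise.
In either case $\sigma_u$ fixes every color other than $a$.

\begin{lemma}\label{lem:fold}
Suppose that a fold turns $L$ into $L'$.
If $b\in L(u)$, $b'\in L(u')$, and $(u,b)$ agrees with $(u',b')$, then $(u,\sigma_u(b))$ agrees with $(u',\sigma_{u'}(b'))$.
In particular, if $f$ is an $L$-coloring, then $u\mapsto\sigma_u(f(u))$ is an $L'$-coloring.
\end{lemma}
\begin{proof}
By domination at $u$, the pair $(u,\sigma_u(b))$ agrees with $(u',b')$.
Since $\sigma_u(b)\in L(u)$, we can then apply domination at $u'$.
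\end{proof}

We shall apply the rules to a limit of minimal obstructions.
A set of vertices is \emph{definable} if it is defined by a first-order formula in the language of graphs, with finitely many vertices as parameters.
A coloring is definable if its color classes are.
A list assignment $L$ is definable if each set $\{u:a\in L(u)\}$ is.
Each of the three rules preserves definability.
We call a graph \emph{saturated} if every decreasing sequence $D_0\supseteq D_1\supseteq\cdots$ of non-empty definable sets has a non-empty intersection.

We use two standard facts on the ultraproduct of graphs $G_1,G_2,\ldots$ over a non-principal ultrafilter $\mathcal U$ on the positive integers; see~\cite[Theorems 4.1.9 and 6.1.1]{CK90}.
It satisfies a first-order sentence if and only if the set of $i$ for which $G_i$ satisfies that sentence belongs to $\mathcal U$, and it is saturated.

We also use the compactness of $[m]^{V(G)}$ in two ways.
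First, $G$ has an $L$-coloring if all of its finite induced subgraphs have one.
Second, every sequence of mappings $V(G)\to[m]$ has a \emph{cluster point}, that is, a mapping that coincides on each finite set with infinitely many terms of the sequence.

\begin{lemma}\label{lem:limit}
If $M$ has infinitely many minimal obstructions, then there is a saturated graph that has a coloring but no definable coloring.
\end{lemma}
\begin{proof}
Let $G$ be an ultraproduct as above of minimal obstructions $G_i$ with $|V(G_i)|\ge i$.
Every finite induced subgraph of $G$ is isomorphic to an induced subgraph of infinitely many $G_i$, and hence to a proper induced subgraph of one of them.
So it is colorable, and by compactness $G$ is colorable.

Suppose that some formulas define a coloring of $G$.
The assertion that they define a coloring for some choice of the parameters is a first-order sentence.
It therefore holds in some $G_i$, which is impossible.
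\end{proof}

\subsection{The pruning procedure}

Let $G$ be a colorable graph.
We first decide which colors to use.
A \emph{palette} is the set $f(V(G))$ of all colors used by some coloring $f$.
A palette $B$ is \emph{maximal} if every palette that receives a homomorphism from $B$ also has a homomorphism to $B$.
Maximal palettes exist because there are only finitely many palettes.
We fix a maximal palette $B$ of minimum size.

\begin{lemma}\label{lem:palette}
If $C$ is a palette and $\varepsilon:B\to C$ is a homomorphism, then there is a homomorphism $r:C\to B$ such that $r\circ\varepsilon$ is the identity on $B$.
\end{lemma}
\begin{proof}
By maximality there is a homomorphism $r':C\to B$.
Put $\alpha=r'\circ\varepsilon$.
Composing a coloring whose palette is $B$ with $\alpha$ shows that $\alpha(B)$ is a palette.
There are homomorphisms between $B$ and $\alpha(B)$ in both directions, so $\alpha(B)$ is maximal as well.
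By the choice of $B$, the mapping $\alpha$ is a permutation.
Take $j\ge1$ such that $\alpha^j$ is the identity, and let $r=\alpha^{j-1}\circ r'$.
\end{proof}

The procedure is given as Algorithm~\ref{algo:prune}.
It is only a tool for the proof, and its steps need not be effective.
Each step preserves the existence of an $L$-coloring, and $|W_n|\le m^{n+1}$.
Hence the choices in lines~\ref{line:choose} and~\ref{line:reps} can always be made.
All the list assignments $L_n$ are definable, whether or not the colorings $g_n$ are.

\begin{algorithm}[ht]
\caption{Prune the lists of $G$}
\label{algo:prune}
\begin{algorithmic}[1]
\STATE set $L(u):=B$ for every vertex $u$
\FOR{$n=0,1,2,\ldots$}
\STATE set $L_n:=L$
\STATE\label{line:choose} choose an $L_n$-coloring $g_n$ that maximizes the size of $W_n:=\{(g_0(u),\ldots,g_n(u)):u\in V(G)\}$
\STATE\label{line:reps} choose a set $Z_n$ consisting of one vertex $z$ with $(g_0(z),\ldots,g_n(z))=w$ for each $w\in W_n$
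\STATE pin $Z_n$ to $g_n$
\STATE perform a test of order $n$
\FORALL{ordered pairs $(a,c)$ of distinct colors, one after the other}
\STATE fold $a$ onto $c$
\ENDFOR
\ENDFOR
\end{algorithmic}
\end{algorithm}

The next theorem says that bridges force the pruning to terminate.

\begin{theorem}\label{thm:terminate}
Suppose that every admissible relation has a bridge, and let $G$ be a saturated colorable graph.
Then there is an $n$ such that $|L_n(u)|=1$ for all vertices $u$.
In particular, $G$ has a definable coloring.
\end{theorem}
\begin{proof}
Put $L_\infty(u)=\bigcap_n L_n(u)$ and $Z=\bigcup_n Z_n$.
The list of any one vertex changes only finitely often, and it is never empty.
Thus $L_\infty(z)=\{g_n(z)\}$ for $z\in Z_n$.
Also $g_0(Z_0)=B$, because $B$ is a palette.

Let $f$ be an $L_{n+1}$-coloring.
Then
\begin{equation}\label{eq:pin}
f=g_n\text{ on }Z_n\qquad\text{and}\qquad\{(g_0(u),\ldots,g_{n-1}(u),f(u)):u\in V(G)\}=W_n.
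\end{equation}
Indeed, the first statement holds because $Z_n$ was pinned.
It shows that the set on the left contains $W_n$.
Since $f$ was a candidate in line~\ref{line:choose}, this set cannot be larger.
Note that~\eqref{eq:pin} holds for every $L_\infty$-coloring and for every $g_j$ with $j\ge n$.

We begin by showing that tests and folds have no effect on the limit.

\begin{claim}\label{clm:stiff}
For every $b\in L_\infty(u)$ there is an $L_\infty$-coloring $f$ with $f(u)=b$.
With respect to $L_\infty$, no color is dominated at any vertex.
\end{claim}

If there is no such $f$, then by compactness there is a finite set $X\ni u$ such that no $L_\infty$-coloring of $G|X$ gives $u$ the color $b$.
The lists on $X$ are eventually constant, so a later test deletes $b$ from $L(u)$.
This is a contradiction.

Next suppose that $a$ is dominated by $c$ at $u$ with respect to $L_\infty$.
Let $D_n$ be the set of vertices $u'\ne u$ for which some $(u',a')$ with $a'\in L_n(u')$ agrees with $(u,a)$ but not with $(u,c)$.
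These sets are definable and decreasing, and their intersection is empty.
Since $G$ is saturated, some $D_n$ is empty.
In round $n$, the fold of $a$ onto $c$ then deletes $a$ from $L(u)$, again a contradiction.
This proves Claim~\ref{clm:stiff}.

\medskip
For each vertex $u$, let $\rho_u$ be the composition of the mappings $\sigma_u$ of all folds, in the order in which they are performed.
At most $m$ of these mappings differ from the identity, so $\rho_u$ is well defined.
It fixes every color in $L_\infty(u)$.
Call a coloring $f$ \emph{anchored} if it uses only colors in $B$ and $f(z)\in L_\infty(z)$ for all $z\in Z$.

\begin{claim}\label{clm:retract}
Let $f$ and $f'$ be anchored colorings.
Then $\rho_u(f(u))\in L_\infty(u)$ for every $u$.
Moreover, if $(u,f(u))$ agrees with $(u',f'(u'))$, then $(u,\rho_u(f(u)))$ agrees with $(u',\rho_{u'}(f'(u')))$.
\end{claim}

We show by induction on the number of steps that the image of $f$ under the folds performed so far is a coloring from the current lists.
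This holds at the start.
A fold preserves it by Lemma~\ref{lem:fold}, and a test deletes no color used by such a coloring.
Pinning preserves it too, since for $z\in Z$ the color $f(z)$ is the unique member of $L_\infty(z)$ and is moved by no fold.
The first assertion follows.

The same invariant holds for $f'$.
So at every fold the current images of $f(u)$ and $f'(u')$ lie in the current lists, and Lemma~\ref{lem:fold} shows that their agreement is preserved.
This proves Claim~\ref{clm:retract}.

\medskip
We now extract an admissible relation.
For $n\ge1$ put $Q_n=\{(g_n(u),g_{n+1}(u)):u\in V(G)\}$.

\begin{claim}\label{clm:admissible}
The relation $Q_n$ is admissible and contains $(a,a)$ for every $a\in B$.
If $f$ is an $L_\infty$-coloring or $f=g_j$ with $j>n$, then $(g_n(u),f(u))\in Q_n$ for all $u$.
\end{claim}

The last assertion follows from~\eqref{eq:pin} for the index $n+1$, by looking at the last two letters.
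We have $Q_n\subseteq B^2$, and the vertices of $Z_0$ supply the pairs $(a,a)$ with $a\in B$.
Two different members of $Q_n$ come from different vertices $u,u'$, so they are related by $\sim_{G(u,u')}$.

It remains to show that each member $(g_n(u),g_{n+1}(u))$ is compatible with itself.
If it is not, then its two colors have different diagonal entries in $M$.
So for some $j\in\{n,n+1\}$ the two colors of $x=(g_0(u),g_j(u))$ have different diagonal entries.
By~\eqref{eq:pin} for the index $1$, there is a $z\in Z_1$ with $x=(g_0(z),g_1(z))=(g_0(z),g_j(z))$.
If $z\ne u$, then $x\sim_{G(u,z)}x$, which is impossible.
Hence $u\in Z_1$.
But then $g_n(u)=g_1(u)=g_{n+1}(u)$, a contradiction.
This proves Claim~\ref{clm:admissible}.

\medskip
Choose a relation $Q$ and an infinite set $I$ of positive integers with $Q_n=Q$ for all $n\in I$.
Let $g$ be a cluster point of the sequence $(g_n)_{n\in I}$.
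On each finite set, $g$ coincides with $L_n$-colorings for arbitrarily large $n$.
So $g$ is an $L_\infty$-coloring.
Put
\[
R=\{(g(u),b):u\in V(G),\ b\in L_\infty(u)\}.
\]
Then $R\subseteq B^2$, and the vertices of $Z_0$ show that $(a,a)\in R$ for all $a\in B$.

\begin{claim}\label{clm:path}
There are $N\ge1$ and homomorphisms $h_0,\ldots,h_N:R\to B$ such that
\begin{enumerate}[(a)]
\item $h_0(a,b)=b$ and $h_N(a,b)=a$ for all $(a,b)\in R$,
\item $h_s(a,a)=a$ for all $a\in B$ and all $s$, and
\item if $x,y\in R$, $x\sim_e y$ and $s<N$, then $h_{s+1}(x)\sim_e h_s(y)$ and $h_s(x)\sim_e h_{s+1}(y)$.
\end{enumerate}
\end{claim}

Let $p$ be a bridge for $Q$, and let $N$ be its length.
By Claim~\ref{clm:stiff}, for each $x\in R$ we can fix a vertex $u_x$ and an $L_\infty$-coloring $f_x$ with $x=(g(u_x),f_x(u_x))$.
Choose $n_1<\cdots<n_N$ in $I$ such that $g_{n_i}(u_x)=g(u_x)$ for all $i$ and all $x\in R$.
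Claim~\ref{clm:admissible}, applied to $n_1$ and the colorings $f_x$, gives $R\subseteq Q$.
It also shows that the word
\[
w(u)=(g_{n_1}(u),\ldots,g_{n_N}(u))
\]
lies in $Q^{[N]}$ for every vertex $u$.
Since $w(u)\sim_{G(u,u')}w(u')$ for $u\ne u'$, the mapping $u\mapsto p(w(u))$ is a coloring.
Let $C$ be its palette.

We show that for every $x=(a,b)\in R$ and every $0\le s\le N$ there is a vertex $z$ with $w(z)=a^sb^{N-s}$.
For $s=0$, take $z\in Z_0$ with $g_0(z)=b$.
For $s\ge1$, put $n=n_s+1$.
By~\eqref{eq:pin} there is a $z\in Z_n$ with
\[
(g_0(z),\ldots,g_{n-1}(z),g_n(z))=(g_0(u_x),\ldots,g_{n-1}(u_x),f_x(u_x)).
\]
If $i\le s$, then $g_{n_i}(z)=g_{n_i}(u_x)=a$.
If $i>s$, then $n_i\ge n$, and so $g_{n_i}(z)=g_n(z)=b$.
Thus $z$ is as required.

It follows that $p_s(R)\subseteq C$ for all $s$.
In particular, $\varepsilon(a)=p(a^N)$ defines a homomorphism $\varepsilon:B\to C$.
Let $r:C\to B$ be given by Lemma~\ref{lem:palette}, and put $h_s(x)=r(p_s(x))$ for $x\in R$.
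We have $p_0(a,b)=\varepsilon(b)$, $p_N(a,b)=\varepsilon(a)$ and $p_s(a,a)=\varepsilon(a)$, which gives (a) and (b).
Property (c) follows from~\eqref{eq:bridge}.
This proves Claim~\ref{clm:path}.

\medskip
Finally, we show that the steps from $h_0$ to $h_N$ cannot change any color.
For $b\in L_\infty(u)$ define
\[
\phi_s(u,b)=\rho_u\bigl(h_s(g(u),b)\bigr).
\]
If $f$ is an $L_\infty$-coloring, then $f^s(u)=h_s(g(u),f(u))$ defines a coloring, because $h_s$ is a homomorphism.
Since $f=g$ on $Z$, Claim~\ref{clm:path}(b) shows that $f^s$ is anchored.
By Claims~\ref{clm:stiff} and~\ref{clm:retract}, we obtain $\phi_s(u,b)\in L_\infty(u)$.

We prove by induction on $s$ that $\phi_s(u,b)=b$ for all $u$ and all $b\in L_\infty(u)$.
For $s=0$ this follows from Claim~\ref{clm:path}(a).
Assume that it holds for some $s<N$, and fix $u$ and $b\in L_\infty(u)$.
Let $(u',b')$ be any pair with $u'\ne u$ and $b'\in L_\infty(u')$ that agrees with $(u,b)$, and put $e=G(u,u')$.
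As $g$ is a coloring, $(g(u),b)\sim_e(g(u'),b')$.
Claim~\ref{clm:path}(c) gives
\[
h_{s+1}(g(u),b)\sim_e h_s(g(u'),b').
\]
By Claim~\ref{clm:stiff} and the previous paragraph, the left side is the value at $u$ of an anchored coloring, and the right side is the value at $u'$ of an anchored coloring.
So Claim~\ref{clm:retract} applies, and $(u,\phi_{s+1}(u,b))$ agrees with $(u',\phi_s(u',b'))=(u',b')$.
This holds for all such $(u',b')$.
If $\phi_{s+1}(u,b)\ne b$, then $b$ would be dominated at $u$ with respect to $L_\infty$, contrary to Claim~\ref{clm:stiff}.
The induction is complete.

For $s=N$ we get $b=\rho_u(g(u))=g(u)$ for every $b\in L_\infty(u)$.
Thus $L_\infty(u)=\{g(u)\}$ for all $u$.
The definable sets $\{u:|L_n(u)|\ge2\}$ are decreasing and have an empty intersection, so one of them is empty.
For this $n$ we have $L_n(u)=\{g(u)\}$ for all $u$, and hence $g$ is definable.
\end{proof}

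\section{Results}\label{sect:results}

We now return to finite graphs.
Recall that $M$ has no asterisk on its diagonal, since otherwise it has no minimal obstructions at all.

\subsection{The characterization}

\begin{theorem}\label{thm:main}
The following assertions are equivalent.
\begin{enumerate}[(a)]
\item $M$ has only finitely many minimal obstructions.
\item Every admissible relation has a bridge.
\item Every admissible relation has a bridge of length at most $m^{m^2}$.
\end{enumerate}
\end{theorem}
\begin{proof}
Assertions (b) and (c) are equivalent by Lemma~\ref{lem:short}.
If (b) holds, then Theorem~\ref{thm:terminate} excludes the graph of Lemma~\ref{lem:limit}, and so (a) holds.

Now assume (a), and choose $k\ge2$ such that no minimal obstruction has more than $k$ vertices.
Let $R$ be admissible, and put $N=\binom k2+1$ and $T=R^{[N]}$.
Let $E_e$ consist of the pairs $(w,w')\in T^2$ such that $w_i\sim_e w_i'$ fails for at most one index $i$.
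By Lemma~\ref{lem:words} we have $E_0\cup E_1=T^2$.
Let $H$ be the graph given by Lemma~\ref{lem:blowup}.

For $i\in[N]$, consider the mapping that gives all vertices of $V_w$ the color $w_i$, for each $w\in T$.
By Lemma~\ref{lem:blowup}(a), any two vertices of $H$ violate the coloring condition for at most one of these $N$ mappings.
Hence, on any set of at most $k$ vertices, one of the mappings is a coloring.
So $H$ contains no minimal obstruction, and it is colorable.

Let $p:T\to[m]$ be given by Lemma~\ref{lem:blowup}(b).
Since $w\sim_e w'$ implies $(w,w')\in E_e$, it is a homomorphism.
Suppose that $(a,b),(c,d)\in R$ satisfy $(a,b)\sim_e(c,d)$.
Then the words $a^sb^{N-s}$ and $c^{s+1}d^{N-s-1}$ are related by $\sim_e$ in every position except possibly position $s+1$.
The same is true of $a^{s+1}b^{N-s-1}$ and $c^sd^{N-s}$.
This gives~\eqref{eq:bridge}, so $p$ is a bridge.
\end{proof}

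The proof also shows where to find large obstructions.
If $R$ has no bridge, then for every $k$ the graph $H$ above contains a minimal obstruction with more than $k$ vertices.

\subsection{Generating the minimal obstructions}

To turn a search through all graphs into a complete list, we need to know when to stop.
For $n\ge1$ put
\[
k_n=n+m^n,\qquad t_n=m^n2^{k_n},\qquad \beta(n)=k_n+2mt_n(4m+t_n).
\]

\begin{lemma}\label{lem:gap}
If there is a minimal obstruction with at least $n$ vertices, then there is one with at least $n$ and at most $\beta(n)$ vertices.
\end{lemma}
\begin{proof}
Let $v_1,\ldots,v_n$ be distinct vertices of a minimal obstruction $G$, and let $f_i$ be a coloring of $G-v_i$.
Give every other vertex $u$ the word $(f_1(u),\ldots,f_n(u))$.
Let $X$ consist of $v_1,\ldots,v_n$ and of the vertices that share their word with no other vertex.
Then $|X|\le k_n$, so we may assume that $X\ne V(G)$.

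The \emph{type} of a vertex outside $X$ consists of its word and its set of neighbors in $X$.
Let $T$ be the set of types that occur, so that $|T|\le t_n$.
Let $E_e$ consist of the pairs of types whose words are related by $\sim_e$.
The words of any two types, equal or not, are carried by two distinct vertices of $G$.
Hence $E_0\cup E_1=T^2$.

Let $H$ be given by Lemma~\ref{lem:blowup}.
Form $H'$ from $H$ and $G|X$ by joining every vertex of $V_\tau$ to the subset of $X$ prescribed by $\tau$, for each $\tau\in T$.
Then $H'$ has at most $\beta(n)$ vertices.
The graph $H'-v_i$ is colorable: use $f_i$ on $X\setminus\{v_i\}$, and on $V_\tau$ use the $i$th letter of the word of $\tau$.

Suppose that $H'$ has a coloring $f$, and let $p$ be given by Lemma~\ref{lem:blowup}(b).
Color $G$ by using $f$ on $X$ and giving each vertex of type $\tau$ the color $p(\tau)$.
Two vertices $u,u'$ outside $X$ are colored correctly because their types form a pair in $E_{G(u,u')}$.
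Pairs with one vertex in $X$ are colored correctly because $p(\tau)\in f(V_\tau)$.
So $G$ is colorable, a contradiction.

Therefore $H'$ contains a minimal obstruction, and this obstruction contains all of $v_1,\ldots,v_n$.
\end{proof}

\begin{algorithm}[ht]
\caption{List the minimal obstructions for $M$}
\label{algo:list}
\begin{algorithmic}[1]
\IF{some admissible relation has no bridge of length at most $m^{m^2}$}
\STATE report that there are infinitely many minimal obstructions, and stop
\ENDIF
\FOR{$n=1,2,\ldots$}
\STATE compute the set $\mathcal F$ of minimal obstructions with at most $\beta(n)$ vertices
\IF{every graph in $\mathcal F$ has fewer than $n$ vertices}
\STATE output $\mathcal F$, and stop
\ENDIF
\ENDFOR
\end{algorithmic}
\end{algorithm}

\begin{theorem}\label{thm:list}
Algorithm~\ref{algo:list} terminates for every $M$.
It correctly decides whether $M$ has finitely many minimal obstructions, and in that case it outputs all of them.
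\end{theorem}
\begin{proof}
The first test is a finite search, and it is correct by Theorem~\ref{thm:main}.
If the loop is entered, then there is a largest minimal obstruction or none at all, so the loop stops.
When it stops, Lemma~\ref{lem:gap} shows that no minimal obstruction has $n$ or more vertices.
Since $\beta(n)\ge n$, the set $\mathcal F$ is complete.
\end{proof}

\subsection{Some known cases revisited}

We illustrate Theorem~\ref{thm:main} with three known examples.

For split graphs we have $M(1,1)=0$, $M(2,2)=1$ and $M(1,2)=*$.
Neither $(1,2)$ nor $(2,1)$ is compatible with itself.
So every admissible relation lies in the diagonal, and $p(a)=a$ is a bridge of length one.

Next suppose that $M$ has no asterisks, as in~\cite{BNP10,FH08}.
Let $R$ be admissible, and put $A=\{a:(a,a)\in R\}$.
If $(a,b)\in R$, then compatibility with $(c,c)$ gives $M(a,c)=M(b,c)$ for all $c\in A$.
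Let $p(a)$ be the smallest color in $A$ whose row coincides with row $a$ on the columns in $A$.
Then $p$ is a homomorphism with $p_0=p_1$, and hence a bridge of length one.

Finally, consider the friendly matrix of order six from~\cite{FHX07}, in the form given in~\cite{Mon14}:
\[
M=\begin{pmatrix}
0&0&1&*&0&*\\
0&0&1&0&*&0\\
1&1&0&0&*&0\\
*&0&0&1&1&0\\
0&*&*&1&1&0\\
*&0&0&0&0&1
\end{pmatrix}.
\]
Let $R$ consist of all pairs $(a,a)$ together with $x=(1,2)$ and $y=(4,5)$.
This relation is admissible.
Suppose that $p$ is a bridge for it.

A homomorphism $[6]\to[6]$ preserves the asterisks and all entries of the two diagonal $3\times3$ blocks.
It therefore preserves the sets $\{2,3\}$ and $\{4,6\}$ and fixes $5$ and $1$, which forces it to be the identity.
Thus $p_s(a,a)=a$ for all $a$ and $s$.
From $x\sim_0x$ and $x\sim_1(3,3)$ we get $p_s(x)\in\{1,2\}$.
From $y\sim_1y$ and $y\sim_0(6,6)$ we get $p_s(y)\in\{4,5\}$.
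Since both $x\sim_0y$ and $x\sim_1y$ hold, \eqref{eq:bridge} gives $M(p_s(x),p_{s+1}(y))=M(p_{s+1}(x),p_s(y))=*$.
Starting from $p_0(x)=2$ and $p_0(y)=5$, we obtain $p_s(x)=2$ and $p_s(y)=5$ for all $s$.
This contradicts $p_N(x)=1$, so $M$ has infinitely many minimal obstructions.

\subsection{Digraphs and open questions}\label{sect:digraphs}

Problem~\ref{prob:main} has also been studied for loopless digraphs and arbitrary square matrices over $\{0,1,*\}$; see~\cite{HH16}.
Here $G(u,v)$ records whether there is an arc from $u$ to $v$, and the coloring condition is imposed on all ordered pairs of distinct vertices.

Theorems~\ref{thm:main} and~\ref{thm:list} hold in this setting with the same definition of a bridge, and with compatibility required for all ordered pairs of members of an admissible relation.
The proofs need only the following changes.
Two pairs $(u,a)$ and $(u',a')$ agree if the conditions in both directions hold, and the final induction of Theorem~\ref{thm:terminate} applies Claim~\ref{clm:path}(c) once for each direction.
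In Lemma~\ref{lem:blowup}, the relations need not be symmetric, and $H(u,u')$ is chosen separately for each ordered pair.
In the proof of Theorem~\ref{thm:main} we take $N=k(k-1)+1$.
In Lemma~\ref{lem:gap}, a type records both the in-neighbors and the out-neighbors in $X$, so that $t_n=m^n4^{k_n}$.

Two quantitative questions remain open.
Algorithm~\ref{algo:list} is far from practical, and we have not determined the complexity of the decision problem.
Moreover, Theorem~\ref{thm:list} shows that, when the number of minimal obstructions is finite, their order is bounded by a computable function of $m$, but our proof gives no explicit bound.
It would be interesting to know how fast this function has to grow.

\end{document}
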